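\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{es}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Homs}{\mathscr{H}om}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
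\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fp}{\mathfrak{p}}

\title[Reflexivity and constructibility]{Reflexivity and constructibility over finitely generated and non-Archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the unbounded complexes of étale sheaves which are reflexive for the Verdier dual on a variety over an infinite finitely generated field, or over a finitely generated extension of a separably closed or real closed field. They are the complexes with constructible cohomology sheaves. The coefficients may be an Artinian ring or a finitely generated algebra over a countable Artinian ring. We deduce that reflexivity coincides with semi-constructibility on rigid spaces over algebraically closed fields and over discretely valued fields with residue field as above. Both statements fail when the ground field, respectively the residue field, is finite.
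\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the basic theorems of étale cohomology is Deligne's biduality theorem \cite[Théorème 4.3]{De}, according to which a constructible complex on a variety can be recovered from its Verdier dual. In non-Archimedean geometry stratifications are less well behaved, and it has proved useful to regard biduality as a finiteness condition in its own right. A complex $A$ is called \emph{reflexive} if the canonical map $A\to DDA$ is an isomorphism. Fargues and Scholze describe the reflexive complexes on $\mathrm{Bun}_G$ in terms of admissible representations \cite[\S V.6]{FS}, and Schneider and Sorensen prove that admissible mod $p$ representations of $p$-adic Lie groups are reflexive \cite{SS}. In both situations reflexive objects may have infinite dimensional stalks. This paper studies when that can happen on varieties and on rigid spaces. The answer depends on the arithmetic of the ground field.

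\subsection{Motivation}

Let $X$ be a \emph{fine} adic space over a complete non-Archimedean field $K$, i.e.\ one which is separated and of finite type. Following Gaisin and Welliaveetil \cite{GW}, a complex $A$ on $X$ is \emph{semi-constructible} if the nearby cycles $R\psi_\fU(A|_U)$ are constructible for every fine $U$ étale over $X$ and every formal model $\fU$ of $U$.

For bounded complexes of $\Z/\ell$-modules and algebraically closed $K$, they prove that semi-constructible complexes are reflexive. They obtain the converse \cite[Theorem 5.5]{GW} conditionally on their Conjecture 5.3, which states that a bounded reflexive complex of $\Z/\ell$-modules on a variety over an algebraically closed field is constructible. They verify the conjecture for sums of skyscraper sheaves and for certain sums of local systems on curves. A similar sufficient condition for reflexivity appears in \cite[\S C.2]{HKW}, and biduality for Zariski-constructible sheaves is treated in \cite{BH}. A different sufficient condition for constructibility, in terms of singular support, is due to Abbes and Saito \cite{AS}.

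We remove the boundedness assumption, and we allow both more general coefficients and ground fields which are not algebraically closed.

\subsection{Classification of reflexive sheaves}

Fix an integer $n>1$ and a non-zero commutative $\Z/n$-algebra $\Lambda$ which is either \emph{Artinian} or \emph{finitely generated over a countable Artinian ring}. Fix a dualizing complex $\Omega$ for $\Lambda$. If $\Lambda$ is Gorenstein, for instance $\Z/n$, a field or $\overline{\mathbb F}_\ell[T^{\pm1}]$, one may take $\Omega=\Lambda$. For a variety or a fine adic space $X$ with structure map $p_X$, put
\[
\omega_X:=p_X^!\Omega,\qquad D:=R\Homs_\Lambda(-,\omega_X).
\]
We work in the unbounded derived category $\cD(X,\Lambda)$ of the étale site. A complex on a variety is called \emph{constructible} if each of its cohomology sheaves is constructible.

\begin{thm}\label{main}
Let $k$ be a field which is finitely generated over its prime field, over a separably closed field, or over a real closed field. Assume that $n$ is invertible in $k$, and let $X$ be a non-empty $k$-variety. Every constructible object of $\cD(X,\Lambda)$ is reflexive. The converse holds if and only if $k$ is infinite.
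\end{thm}

\begin{thm}\label{main adic}
Let $K$ be a complete non-Archimedean field which is either algebraically closed or discretely valued, and whose residue field $k$ is as in Theorem \ref{main}. Let $X$ be a non-empty fine $K$-adic space. Every semi-constructible object of $\cD(X,\Lambda)$ is reflexive. The converse holds if and only if $k$ is infinite.

If $k$ is separably closed, both conditions on $A$ are equivalent to the finite generation of $H^i(K,Rp_{U!}A)$ for all $i$ and all affinoid $U$ étale over $X$.
\end{thm}

Here $R\psi_\fU$ is the direct image from $U_{\text{ét}}$ to the étale site of the special fibre. For discretely valued $K$ it therefore incorporates the cohomology of inertia.

Theorem \ref{main} applies for example to $\mathbb Q$, $\mathbb F_p(t)$, $\mathbb R$ and $\mathbb C(t_1,\dots,t_m)$. Theorem \ref{main adic} applies to $\mathbb C_p$, $\breve{\mathbb Q}_p$ and $\mathbb Q((t))$. The conjecture of \cite{GW} and the unconditional form of their Theorem 5.5 are the special cases in which the field is algebraically closed, $\Lambda=\Z/\ell$ and the complex is bounded.

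\subsection{Counterexamples}

One might hope for Theorem \ref{main} over every field and every Noetherian ring with a dualizing complex. We show in \S\ref{counterexamples} that this is false in both respects. It fails over finite fields and over $\mathbb C((t))$. It also fails for $\Lambda=\Fl[[T]]$ over an algebraically closed field. We do not classify the reflexive objects in these cases. Nor do we decide the question for all Hilbertian fields, or for polynomial rings over uncountable coefficient fields.

\subsection{Outline of the proof}

Since $DB$ is a Hom complex, its cohomology groups contain distinguished \emph{null sequences}, namely the components of maps from $B$ to a countable direct sum of copies of $\omega_X$. If $B$ is reflexive, the germs of a null sequence are almost all zero modulo torsion (Proposition \ref{continuity}). This is an analogue of Specker's theorem on homomorphisms $\Z^{\N}\to\Z$ \cite{Sp}.

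On the other hand, if the geometric compactly supported cohomology of $B$ stays infinite as one shrinks towards a point, we construct a null sequence with non-torsion germs (Proposition \ref{construction}). The construction uses Galois cohomology classes of top degree attached to completely split points, and it is here that $k$ must be infinite. We then pass from finiteness of cohomology to constructibility by Deligne's induction \cite{De} and the Grothendieck--Ogg--Shafarevich formula. Both of these tools were already brought to bear on the problem in \cite[\S5]{GW}.

\medskip
\noindent\textit{Notation:} A variety is a separated scheme of finite type over a field. A \emph{neighbourhood} of a closed point $x\in U$ is an affine scheme étale over $U$ whose image contains $x$. We write $A/f$ for the cone of multiplication by $f$ on a complex $A$. Signs coming from shifts are suppressed.

\section{Preliminaries}

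In this section we fix conventions and construct the two kinds of cohomology classes on which the proof rests. One comes from the ground field and the other from the coefficients.

\subsection{Conventions}\label{conventions}

Reflexivity and constructibility are étale local and are unaffected by purely inseparable extensions of $k$. We may therefore assume that $k$ contains $\mu_n$, admits no ordering, and is of one of the following types.
\begin{itemize}
\item[(a)] $k$ is the function field of an integral scheme of finite type over $\Z$, of dimension $m$. We set $d:=m+1$.
\item[(b)] $k$ is finitely generated, of transcendence degree $m$, over an algebraically closed field $k_1$. We set $d:=m$.
\end{itemize}
These conditions are stable under finite extension. They imply $\mathrm{cd}_\ell(k)\le d$ for all primes $\ell\mid n$ \cite[II, \S4]{Se}. We write $G$ for the absolute Galois group of $k$.

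On $k$-varieties the functors $R\Gamma$, $Rf_*$ and $Rf_!$ then have finite amplitude and commute with filtered homotopy colimits, and the hypercohomology spectral sequences converge for unbounded complexes. Call a complex \emph{finite} if it is obtained by finitely many shifts and cones from sheaves $j_!\Lambda$, with $j$ étale of affine source. Finite complexes are constructible, and every complex is a filtered homotopy colimit of finite ones. Constructible sheaves are Noetherian objects, and every sheaf is the union of its constructible subsheaves \cite[Exposé IX, \S2]{SGA4}. In particular, constructibility may be checked over $\bar k$.

For $U$ affine and étale over $X$, set
\[
M_U(B):=Rp_{U!}(B|_U)\in\cD(k,\Lambda).
\]
This is a complex of discrete $G$-modules with cohomology $H^i_c(U_{\bar k},B)$. It is covariant in $U$, and
\begin{equation}\label{adjunction}
H^j(U,DB)=\Hom(B|_U,\omega_U[j])=\Hom_{\cD(k,\Lambda)}(M_U(B),\Omega[j]).
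\end{equation}

We will reduce to the following coefficients. Let $\ell\mid n$ be a prime, let $\kappa$ be a field of characteristic $\ell$, and put
\[
P:=\kappa[T_1,\dots,T_r],\qquad F:=\mathrm{Frac}(P),\qquad e:=\min(r,1),
\]
where \emph{$\kappa$ is countable if $r>0$}. The dualizing complex is $P$ itself. The words \emph{torsion} and \emph{rank} refer to the $P$-module structure, so that for $r=0$ torsion means zero.

\subsection{Galois cohomology in top degree}

Let $R:=C(G,\Fl)$ be the module of continuous functions, with $G$ acting by right translation. If $I$ is an injective $P$-module, then $R\otimes I$ is an injective discrete $P[G]$-module. Hence, for $M\in\cD(k,P)$, a $P$-linear map $\phi:H^i(M)\to I$ determines a unique morphism
\[
\tilde\phi:M\to R\otimes I[-i]
\]
which sends $w\in H^i(M)$ to the function $g\mapsto\phi(gw)$.

By Baer's criterion, $\Fl$ has injective dimension at most $d$ as a discrete $\Fl[G]$-module. Tensoring resolutions, we see that every constant $P$-module has injective dimension at most $d+r$ as a discrete $P[G]$-module. By \eqref{adjunction}, the functor $D$ has finite amplitude on $\cD(X,P)$.

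In case (b), write $k=k_1(S)$ with $S$ a variety defined over a countable algebraically closed subfield of $k_1$. A \emph{field of definition} is a field $k_0=k_1'(S)$, where $k_1'\subset k_1$ is algebraically closed and contains this subfield. In case (a), the only field of definition is $k_0=k$. In both cases $k$ is a field of definition, and every countable subset of $k$ lies in a countable one. The group $G$ surjects onto the absolute Galois group $G_0$ of $k_0$, so that $R_0:=C(G_0,\Fl)\subset R$.

\begin{lem}\label{galois}
Assume that $k$ is infinite. Let $k_0$ be a field of definition, and let $L_0/k_0$ and $L/k$ be finite Galois extensions with $L_0\subset L$. There exist a separable algebraic extension $L^h/L$ with $\dim H^*(L^h,\Fl)=2^d$, a morphism $\lambda:R\Gamma(L^h,\Fl)\to\Fl[-d]$, and a morphism $a:R\to\Fl[d]$ in $\cD(k,\Fl)$, with the following properties.
\begin{enumerate}
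\item The restriction of $a$ to $R_0$ is inflated from $k_0$.
\item If $\rho$ is a function on $\Gal(L_0/k_0)$, viewed in $H^0(L^h,R)$, then $\lambda(a\circ\rho)=\rho(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $m=0$ then $k$ is algebraically closed and there is nothing to prove. Let $m\ge1$. Choose regular affine models $S_{L_0}\to S_0$ of $L_0/k_0$ which form a finite étale Galois cover, over $\Z[1/n]$ in case (a) and over $k_1'$ in case (b). Choose a model $S_L$ of $L$ which is finite étale over a dense open subset of $S_{L_0}$, respectively of $S_{L_0}\otimes k_1$.

We pick a closed point $y\in S_L$ lying over a closed point $y_0\in S_{L_0}$. In case (a), we use Chebotarev's theorem to take $y$ completely split over $k$. In case (b), we use that the $k_1'$-points are dense in $S_{L_0}\otimes k_1$. In both cases the conjugates of $y_0$ under $\Gal(L_0/k_0)$ are distinct.

Choose functions $t_1,\dots,t_m$ on $S_{L_0}$ which are regular parameters at $y_0$, and such that $t_1$ takes the value $1$ at the other conjugates of $y_0$. In case (a), choose in addition a function $t_{m+1}$ whose value in the finite field $k(y_0)=k(y)$ is not an $\ell$-th power. Let
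\[
\alpha:=(t_1)\cup\dots\cup(t_d)\in H^d(L_0,\Fl)
\]
be the product of the Kummer classes.

The parameters $t_1,\dots,t_m$ define a valuation of $L$ which dominates the local ring at $y$. Its residue field is $k(y)$, and its value group is free on their values. Let $L^h$ be the henselization. The cohomology $H^*(L^h,\Fl)$ is free over $H^*(k(y),\Fl)$ on the square-free monomials in $(t_1),\dots,(t_m)$ \cite[\S3]{Wa}. It thus has dimension $2^d$, and $\alpha|_{L^h}\ne0$. Choose $\lambda$ with $\lambda(\alpha)=1$. For $\sigma\neq1$ in $\Gal(L_0/k_0)$, Hensel's lemma shows that $\sigma t_1$ is an $\ell$-th power in $L^h$. Hence $(\sigma\alpha)|_{L^h}=0$.

By Shapiro's lemma, $\alpha$ corresponds to a morphism $C(\Gal(L_0/k_0),\Fl)\to\Fl[d]$ over $k_0$. It sends the characteristic function of $1$ to $\alpha$, and those of the other elements to the classes $\sigma\alpha$ with $\sigma\ne1$. Since $\Fl$ has injective dimension at most $d$ over both $k_0$ and $k$, we may extend this morphism to $R_0$, inflate it to $k$, and extend it again to $R$.
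\end{proof}

For a constant complex $Y\in\cD(P)$ we have $R\Gamma(L^h,Y)=R\Gamma(L^h,\Fl)\otimes Y$. Thus $\lambda$ induces a map $R\Gamma(L^h,Y)\to Y[-d]$ which is natural in $Y$. We again denote it by $\lambda$.

\begin{lem}\label{annihilator}
Assume that $k$ is infinite, and let $M\in\cD(k,P)$ have finitely generated cohomology modules.
\begin{enumerate}
\item The complex of $P$-modules underlying $R\Homs(M,P)$ is $R\Hom_P(M,P)$.
\item If $f\in P$ kills $H^{j+d}(k,M)$, then $f$ kills $H^j(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
All the functors involved have finite amplitude, so we may assume that $M$ is bounded. Its underlying complex is then perfect over $P$ and equal to $\varinjlim_L R\Gamma(L,M)$. The identity therefore factors through some $R\Gamma(L,M)$, which means that $M$ becomes constant over a finite Galois extension $L$. This proves (1).

For (2), take $\alpha$ and $L^h$ as in the previous proof, with $k_0=k$ and $L_0=L$. View $w\in H^j(M)$ as a constant class in $H^j(L,M)$. The restriction of $\mathrm{cor}_{L/k}(w\cup\alpha)$ to $L^h$ is
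\[
\sum_\sigma(\sigma w\cup\sigma\alpha)|_{L^h}=w\otimes\alpha|_{L^h}\in H^j(M)\otimes H^d(L^h,\Fl)\subset H^{j+d}(L^h,M).
\]
This is killed by $f$, so $fw=0$.
\end{proof}

\subsection{A class attached to the coefficients}

Suppose that $r>0$. Let $O$ be the localization of $P$ at $(T_1)$ and let $\kappa'$ be its residue field. Enumerate $P\smallsetminus T_1P$ as $g_1,g_2,\dots$, and put
\[
f_s:=T_1g_1\cdots g_s,\qquad \pi_s:=f_1\cdots f_s,\qquad\pi_0:=1.
\]
Every non-zero element of $P$ divides some $\pi_s$. Hence $F=\bigcup_s\pi_s^{-1}P$, and for $Y\in\cD(P)$ the complex $R\Hom_P(F,Y)$ is the fibre of
\begin{equation}\label{telescope}
\prod_{s\ge0}Y\to\prod_{s\ge0}Y,\qquad(y_s)\mapsto(y_s-f_{s+1}y_{s+1}).
\end{equation}
The module $E$ in the next proof is modelled on Pontryagin's torsion-free groups of rank two, cf.\ \cite{Fu}.

\begin{lem}\label{epsilon}
For any $r\geq0$ there is a non-zero morphism $\varepsilon:F\to P[e]$ in $\cD(P)$ with the following properties.
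\begin{enumerate}
\item Let $Y\in\cD(P)$ and $y_1,\dots,y_t\in H^i(Y)$, with $t\ge1$. If $r>0$, assume that $t>2\dim_{\kappa'}(H^i(Y)\otimes_P\kappa')$. There is a proper subspace $Z\subset F^t$ which contains $(h(y_1),\dots,h(y_t))$ for every $h:Y\to F[-i]$ such that $\varepsilon\circ h$ is torsion.
\item Let $\theta:F\to P^{(\N)}[e]$ be such that $c\circ\theta\in F\varepsilon$ for every linear form $c$ on $P^{(\N)}$. Then almost all components of $\theta$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
If $r=0$, take $\varepsilon=\mathrm{id}$ and $Z=0$. Let $r>0$. The sums $\xi=\sum_sc_s\pi_s$ with $c_s\in\{0,1\}$ are pairwise distinct in the completion $\widehat O$. As $F$ is countable, we can choose one which is not in $F$. Let $E\subset\widehat O$ be the $P$-module generated by $1$ and the elements
\[
\xi_s:=\pi_s^{-1}\Big(\xi-\sum_{u<s}c_u\pi_u\Big).
\]
Since $\xi_s=c_s+f_{s+1}\xi_{s+1}$, the module $E$ is the increasing union of the modules $P\oplus P\xi_s$. Taking the coefficient of $\xi$ gives an exact sequence
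\[
0\to P\to E\to F\to0.
\]
Let $\varepsilon$ be its class. It is non-zero because $E$ is $T_1$-adically separated.

(1) Let $z_1,\dots,z_\mu\in H^i(Y)$ give a basis of $H^i(Y)\otimes_P\kappa'$. They generate $H^i(Y)\otimes_PO$ modulo every power of $T_1$. A linear map $H^i(Y)\to E\subset\widehat O$ is therefore determined by its values on them, and $\Hom_P(H^i(Y),E)$ has rank at most $2\mu<t$. Let $Z$ be the span of the vectors in $F^t$ obtained by composing such maps with $E\to F$ and evaluating at the $y_j$. If $\varepsilon\circ h$ is torsion, a non-zero multiple of $h$ lifts to $E[-i]$, so the vector attached to $h$ lies in $Z$.

(2) For a free module $Y$, \eqref{telescope} identifies $\Ext^1_P(F,Y)$ with $\widehat Y/Y$, where $\widehat Y:=\varprojlim Y/\pi_sY$. Thus $\theta$ is represented by a sequence $(\theta_q)$ tending to zero in $\widehat P$, and $c\circ\theta$ is represented by $\sum_qc_q\theta_q$. By assumption these sums form a countable set. If infinitely many $\theta_q$ were non-zero, we could extract a subsequence of non-zero terms of strictly increasing order for the filtration of $\widehat P$. Its subsums would be pairwise distinct, which is a contradiction.
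\end{proof}

\section{Constructible sheaves}

Throughout this section $k$ is algebraically closed and $\Lambda$ is any Noetherian $\Z/n$-algebra. Our aim is to recognize constructible complexes from their compactly supported cohomology.

\begin{lem}\label{curve}
Let $Y:=\A^1_k\smallsetminus\{0,1\}$, with generic point $\eta$, and let $\sG$ be a sheaf on $Y$. If $H^1_c(Y,\sG)$ is finitely generated, then so is the generic stalk $W:=\sG_{\bar\eta}$.
\end{lem}

\begin{proof}
The local sections of the kernel of $\sG\to\eta_*W$ have finite support. This kernel is thus a direct sum of skyscraper sheaves, and dividing by it changes neither $H^1_c$ nor $W$. We may assume that $\sG\subset\eta_*W$.

For a finitely generated Galois submodule $W'\subset W$, the sheaf $\sG':=\sG\cap\eta_*W'$ is constructible with generic stalk $W'$. The quotient $\sG/\sG'$ embeds in $\eta_*(W/W')$, so it has no compactly supported sections. Hence $H^1_c(Y,\sG')\subset H^1_c(Y,\sG)$. If $W'$ has finite length, the Grothendieck--Ogg--Shafarevich formula \cite[Exposé X]{SGA5}, written with lengths, gives
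\[
\chi_c(Y,\sG')=-\operatorname{len}W'-\sum_{y\in Y}(\operatorname{len}W'-\operatorname{len}\sG'_y)-\sum_{y\in\mathbb P^1}\mathrm{Sw}_y(W').
\]
Both sums are non-negative. So $H^1_c(Y,\sG)$ contains a submodule of finite length at least $\operatorname{len}W'$. The same holds after localizing at any prime of $\Lambda$.

Applying this at the associated primes of $W$, we find $\Supp W\subset\Supp H^1_c(Y,\sG)$. The reverse inclusion is clear, so $\Supp W$ is closed. Let $\fp$ be one of its generic points. The module $W_\fp$ is a filtered union of Galois submodules of finite length, and these lengths are bounded by that of $H^1_c(Y,\sG)_\fp$. Hence $W_\fp$ has finite length.

Choose $W'$ finitely generated with $W'_\fp=W_\fp$ for each such $\fp$. Then $\sG/\sG'$ satisfies the hypothesis of the lemma and, unless $W=0$, its generic stalk has strictly smaller support. We conclude by Noetherian induction.
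\end{proof}

\begin{thm}\label{global criterion}
Let $X$ be a $k$-variety. A complex $A\in\cD(X,\Lambda)$ is constructible if and only if $H^i_c(U,A)$ is finitely generated for every $i$ and every affine $U$ étale over $X$.
\end{thm}

\begin{proof}
Necessity is the usual finiteness theorem. For the converse, we may localize and push forward along a closed immersion so that $X=\A^N$. We argue by induction on $N$, for all $k$ at once. The case $N=0$ is trivial.

We first show that each $\sH^q:=\sH^q(A)$ is constructible on the geometric generic fibre of each coordinate projection $\A^N\to\A^1$. If $N=1$, the spectral sequence
\[
H^p_c(Y,\sH^q)\Rightarrow H^{p+q}_c(Y,A)
\]
is concentrated in the columns $p=0,1,2$. Its middle column is therefore finitely generated, and Lemma \ref{curve} applies.

Let $N>1$, let $U$ be affine and étale over $\A^N$, and let $f:U\to\A^1$ be induced by the projection. By the case $N=1$ of the theorem, $Rf_!A$ is constructible. So $H^i_c(U_{\bar\eta},A)$ is finitely generated. Every affine scheme étale over the geometric generic fibre is open and closed in some $U_{\bar\eta}$, and the induction hypothesis gives the claim.

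As in \cite[Lemme 3.5]{De}, we now choose a constructible subsheaf of $\sH^q$ which agrees with $\sH^q$ on these $N$ fibres. The support of a local section of the quotient $\sS^q$ has finite image under each projection. Hence $\sS^q$ is a direct sum of skyscraper sheaves, and $H^p_c(\A^N,\sH^q)$ is finitely generated for $p>0$. The spectral sequence on $\A^N$ gives the same for $p=0$. Thus $H^0_c(\A^N,\sS^q)$, the direct sum of the stalks of $\sS^q$, is finitely generated. It follows that $\sS^q$ and $\sH^q$ are constructible.
\end{proof}

\begin{cor}\label{local criterion}
Let $\Lambda$ be a field and $B\in\cD(X,\Lambda)$. Suppose that for every affine $U$ étale over $X$, every closed point $x\in U$ and every $i$, there is a neighbourhood $V$ of $x$ such that $H^i_c(V,B)\to H^i_c(U,B)$ has finite rank. Then $B$ is constructible.
\end{cor}

\begin{proof}
Put $Y:=\Lambda^{(\N)}$ and consider the map $DB\otimes Y\to R\Homs(B,p_X^!Y)$. On $H^{-i}(U,-)$ it induces the injection
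\[
H^i_c(U,B)^*\otimes Y\to\Hom(H^i_c(U,B),Y),
\]
whose image consists of the maps of finite rank. By assumption, every element of the cokernel dies on an étale cover of $U$. The cone of our map therefore has no cohomology sheaves, and these injections are bijective. This forces $H^i_c(U,B)$ to be finite dimensional, and Theorem \ref{global criterion} applies.
\end{proof}

\section{Adic Verdier dual}

Let $K$ be as in Theorem \ref{main adic}. We extend the compatibility of nearby cycles with duality \cite[Theorem 4.4]{GW} to the present setting, keeping track of the biduality map. After an unramified extension of $K$, which affects neither reflexivity nor semi-constructibility, we may assume that $k$ has finite $\ell$-cohomological dimension for all $\ell\mid n$. Then $R\psi$ and $Rp_!$ have finite amplitude and commute with direct sums, so the results of \cite{Hu} used below extend to unbounded complexes; see also \cite{Za}.

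The functor $R\psi$ commutes with direct images and with étale localization on the formal model. By \cite[Corollary 3.5.11]{Hu}, it also commutes with extension by zero along open immersions of formal schemes.

Set $\delta:=0$ if $K$ is algebraically closed and $\delta:=1$ if $K$ is discretely valued. On $k$-varieties put $D':=D(-\delta)[-\delta]$. The functors $D$ and $D'$ have the same reflexive objects.

\begin{prop}\label{nearby}
Let $\fU$ be an affine formal model of an affinoid $U$, and let $A\in\cD(U,\Lambda)$. There is a natural isomorphism $R\psi_\fU DA\simeq D'R\psi_\fU A$ under which $R\psi_\fU$ carries the biduality map of $A$ to that of $R\psi_\fU A$.
\end{prop}

\begin{proof}
Write $\psi=\psi_\fU$. We first check that the projection map
\begin{equation}\label{projection}
C\otimes^LR\psi A\to R\psi(\psi^*C\otimes^LA)
\end{equation}
is an isomorphism for $C\in\cD(\fU_s,\Lambda)$. We may take $C=j_!\Lambda$, with $j$ étale of affine source, and work at the stalk at a closed point $x$. After étale localization, there is a map from a free constant sheaf of finite rank to $C$ which is an isomorphism at $x$. The claim is clear for the constant sheaf. The cone is extended by zero from the complement of $x$, so for the cone both sides of \eqref{projection} vanish at $x$.

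Let $\psi_0$ be the functor attached to $\Spf K^\circ$, and put $\Omega':=\Omega(-\delta)[-\delta]$. Embedding $\fU$ as a closed subscheme of an open subscheme of a formal projective space gives
\[
R\psi_0\circ Rp_{U!}\simeq Rp_{\fU_s!}\circ R\psi.
\]
There is a map $R\psi_0\Omega\to\Omega'$ which induces bijections $\Hom(M,\Omega)\simeq\Hom(R\psi_0M,\Omega')$ for all $M\in\cD(K,\Lambda)$. This is trivial for $\delta=0$. For $\delta=1$, the functor $R\psi_0$ is the cohomology of the inertia group $I$, and the map comes from $H^1(I,\Z/n)=\Z/n(-1)$. It suffices to check bijectivity on shifts of finite permutation modules, where it is the Poincaré duality of $I$ \cite[Exposé I, \S5]{SGA5}.

With $\omega':=p_{\fU_s}^!\Omega'$, we obtain natural bijections $\Hom(B,\omega_U)\simeq\Hom(R\psi B,\omega')$. By Yoneda's lemma they are induced by a map $R\psi\,\omega_U\to\omega'$. Taking $B=\psi^*C\otimes^LA$ and using \eqref{projection}, we get
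\[
\Hom(C,R\psi DA)\simeq\Hom(C\otimes^LR\psi A,\omega').
\]
Thus the pairing $R\psi DA\otimes^LR\psi A\to R\psi\,\omega_U\to\omega'$ induces an isomorphism $R\psi DA\simeq D'R\psi A$. The two biduality maps in the statement, viewed as maps $R\psi A\to D'R\psi DA$, are both adjoint to this pairing.
\end{proof}

\begin{cor}\label{transfer}
Let $X$ be a fine $K$-adic space and $A\in\cD(X,\Lambda)$. If $A$ is reflexive, then $R\psi_\fU(A|_U)$ is reflexive for every fine $U$ étale over $X$ and every formal model $\fU$. Conversely, $A$ is reflexive if this holds for one affine model of each affinoid $U$ étale over $X$.
\end{cor}

\begin{proof}
The first statement is local on $\fU$, so it follows from Proposition \ref{nearby}. In the second, the cone $Z$ of $A\to DDA$ satisfies $R\Gamma(U,Z)=R\Gamma(\fU_s,R\psi_\fU Z)=0$ for all affinoid $U$. Hence $Z=0$.
\end{proof}

\section{Reflexivity}

We now prove the theorems of the introduction. In \S\ref{null} and \S\ref{polynomial}, the field $k$ is infinite and as in \S\ref{conventions}, the variety $X$ is $\A^N_k$, and the coefficient ring is $P$. By Poincaré duality, $p_X^!$ is then a shift of $p_X^*$.

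\subsection{Null sequences}\label{null}

\begin{defi}
Let $B\in\cD(X,P)$ and let $U$ be affine and étale over $X$. A sequence $(b_q)_{q\in\N}$ in $H^j(U,DB)$ is \emph{null} if it is the sequence of components of a morphism $\beta:B|_U\to\omega_U^{(\N)}[j]$. Equivalently, it is the sequence of components of a morphism $M_U(B)\to P^{(\N)}[j]$.
\end{defi}

\begin{prop}\label{continuity}
Let $B$ be reflexive, let $(b_q)$ be a null sequence in $H^j(U,DB)$, and let $x\in U$ be a closed point. The germ of $b_q$ in $\sH^j(DB)_{\bar x}$ is torsion for almost all $q$.
\end{prop}

\begin{proof}
After a finite extension of $k$ we may assume that $x$ is rational. Let $\iota$ be its inclusion, and put $A:=DB|_U$. Suppose that infinitely many of the germs are not torsion. Then there is a $P$-linear map $h:\sH^j(A)_{\bar x}\to F$ which is non-zero on infinitely many of them. Indeed, if their span over $F$ is infinite dimensional we pass to a linearly independent subsequence. Otherwise one of finitely many coordinate functions will do.

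Take $a$ and $\lambda$ from Lemma \ref{galois}, with $k_0=L_0=L=k$, and form the composite
\[
u:F\otimes_P\iota^*A\xrightarrow{\ \tilde h\ }R\otimes F[-j]\xrightarrow{\ a\otimes\varepsilon\ }P[d+e-j].
\]
Since $\iota^!\omega_U=P$, this corresponds to a map $\iota_*F\to DA[d+e-j]$. As $B$ is reflexive, the latter comes from a map $v:\iota_*F\to B|_U[d+e-j]$.

Let $b\in H^j(U,A)=\Hom(B|_U,\omega_U[j])$. By the definition of the biduality map,
\[
b\circ v=u\circ(1\otimes b)\quad\text{in}\quad\Hom(\iota_*F,\omega_U[d+e])=\Hom_{\cD(k,P)}(F,P[d+e]).
\]
The germ of $b$ is $G$-invariant, so $\tilde h\circ b$ is the constant function with value $h(b)$. Hence $\lambda$ sends $b\circ v$ to $h(b)\varepsilon\in\Hom_{\cD(P)}(F,P[e])$.

Let $\beta$ define the sequence $(b_q)$. Applying $\lambda$ to $\beta\circ v\in\Hom_{\cD(k,P)}(F,P^{(\N)}[d+e])$ gives a map $\theta:F\to P^{(\N)}[e]$. It satisfies $c\circ\theta=h(c\circ\beta)\varepsilon$ for every linear form $c$. Lemma \ref{epsilon}(2) now shows that $h(b_q)=0$ for almost all $q$, which is a contradiction.
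\end{proof}

\begin{prop}\label{construction}
Let $B\in\cD(X,P)$. If $r>0$, assume that $B/T_1$ is constructible. Let $U$ be affine and étale over $X$, let $x\in U(k)$ and let $i\in\Z$. Suppose that
\[
H^i_c(V,B)\to H^i_c(U_{\bar k},B)
\]
has infinite rank for every neighbourhood $V$ of $x$ in $U_{\bar k}$. Then there is a null sequence in $H^{d+e-i}(U,DB)$ none of whose germs at $x$ is torsion.
\end{prop}

\begin{proof}
Put $M:=M_U(B)$ and $W:=H^i(M)\otimes_PF$. We reduce the problem to countably many conditions and then satisfy them one at a time.

\smallskip
\emph{Step 1. There is a map $B'\to B$, with $B'$ a sequential homotopy colimit of finite complexes, such that $H^i_c(V,B')\to W$ has infinite rank for every $V$ as above, and such that $B'/T_1\simeq B/T_1$ if $r>0$.}

The algebra $\mathcal O(U_{\bar k})$ has countable dimension. Hence the neighbourhoods of $x$ are the closed fibres of countably many affine étale families $\mathcal V\to U_{\bar k}\times S$, with $S$ of finite type over $\bar k$. To obtain these, parametrize a presentation with as many equations as variables, together with an inverse of the Jacobian determinant and a point above $x$.

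Fix such a family $\pi:\mathcal V\to S$ and an integer $t$. A finite complex $C$ over $B$ gives a map from $R^i\pi_!C\otimes_P F$ to the constant sheaf $W$ on $S$. Its image is a subsheaf of a constant sheaf, so the locus where its stalks have dimension at least $t$ is open. By base change and our hypothesis, these open sets contain all closed points of $S$ as $C$ varies, and hence cover $S$. Since $S$ is quasi-compact, a single $C$ suffices. Varying the family and $t$ gives countably many complexes $C$.

Now choose a sequence of finite complexes $C_1\to C_2\to\cdots$ over $B$ such that each of these $C$ maps to some term. If $r>0$, we require in addition, for $|j|\le s$, that $\sH^j(C_s/T_1)\to\sH^j(B/T_1)$ be surjective and that its kernel die in $\sH^j(C_{s+1}/T_1)$. This is possible because these sheaves are Noetherian. Let $B'$ be the homotopy colimit.

\smallskip
\emph{Step 2. Reduction to countably many neighbourhoods.}

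The data $U$, $x$ and $B'$ descend to a countable field of definition $k_0$. We claim that there are neighbourhoods $V_0,V_1,\dots$ of $x$ in $U$ with the following property: if a class in $H^j(U,DB')$ is pulled back from $k_0$ and has torsion germ at $x$, then it is torsion on some $V_\nu$.

In case (a) there are only countably many neighbourhoods up to isomorphism. In case (b), the group $\Aut(k_1/k_1')$ acts on the situation and fixes the class, so it is enough to see that it has countably many orbits on neighbourhoods. Each neighbourhood is defined over the field of definition attached to an algebraically closed subfield of $k_1$ of finite transcendence degree over $k_1'$. Such subfields are countable, and those of a given transcendence degree are conjugate. This proves the claim.

\smallskip
\emph{Step 3. The inductive construction.}

Enumerate $\N\times\N$ as $(q(s),\nu(s))_{s\ge1}$. We construct finite dimensional $G$-stable subspaces $0=W_0\subset W_1\subset\cdots$ of $W$, linear forms $\phi_s:W\to F$ vanishing on $W_{s-1}$, and maps $a_s:R\to\Fl[d]$.

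At stage $s$, put $M_s:=M_{V_{\nu(s)}}(B')$, which maps to $M$. If $r=0$, let $t=1$. If $r>0$, the spaces $H^j(M_s\otimes^L_P\kappa')$ are finite dimensional by Step 1. In that case let $\mu$ be the largest of their dimensions for $i-d\le j\le i$, and let $t:=2^{d+1}\mu+1$.

Choose $t$ elements of $H^i(M_s)$ whose images $w_1,\dots,w_t\in W$ are linearly independent modulo $W_{s-1}$. The $w_j$ come from $H^i(M_U(B'))$, on which $G$ acts through $G_0$. So $G$ acts on their orbits through $\Gal(L_0/k_0)$ for some finite Galois extension $L_0/k_0$. Choose a finite Galois extension $L/k$ containing $L_0$ such that the chosen elements lift to classes $y_1,\dots,y_t\in H^i(L,M_s)$. If $r>0$, we also require the Galois action on the above $\kappa'$-spaces to be trivial over $L$. Let $L^h$, $\lambda$ and $a_s$ be given by Lemma \ref{galois}.

Put $Y:=R\Gamma(L^h,M_s)$. If $r>0$, then $H^i(Y)\otimes_P\kappa'$ embeds in $H^i(L^h,M_s\otimes^L_P\kappa')$, which has dimension at most $2^d\mu$. So Lemma \ref{epsilon}(1) applies to the restrictions of the $y_j$, and gives a proper subspace $Z_s\subset F^t$.

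A morphism $c:M\to F[d-i]$ induces a map
\[
Y\to R\Gamma(L^h,F)[d-i]\xrightarrow{\ \lambda\ }F[-i].
\]
Let $\mathrm{ev}_s(c)\in F^t$ be the vector of its values on the $y_j$. By the naturality of $\lambda$,
\begin{equation}\label{test}
\mathrm{ev}_s(c)\notin Z_s\quad\Longrightarrow\quad(\varepsilon\circ c)|_{M_s}\text{ is not torsion}.
\end{equation}
For a linear form $\phi$ on $W$, the class $\tilde\phi\circ y_j$ is the function $g\mapsto\phi(gw_j)$ on $\Gal(L_0/k_0)$. Lemma \ref{galois}(2) gives
\[
\mathrm{ev}_s(a_s\circ\tilde\phi)=(\phi(w_1),\dots,\phi(w_t)).
\]
Among the forms vanishing on $W_{s-1}$, this vector can be prescribed arbitrarily. We may therefore choose $\phi_s$, vanishing on $W_{s-1}$, such that
\begin{equation}\label{choice}
\mathrm{ev}_s\Big(\sum_{u\le s,\ q(u)=q(s)}a_u\circ\tilde\phi_u\Big)\notin Z_s.
\end{equation}
Let $W_s$ be spanned by $W_{s-1}$ and the orbits of the $w_j$.

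\smallskip
\emph{Step 4. Passage to the limit.}

Compose each $\phi_s$ with a fixed linear projection of $W$ onto $\bigcup_sW_s$. This preserves \eqref{choice}, which involves only the values of the forms on $W_s$. Now every vector, and hence every orbit, is killed by almost all $\phi_s$. The $\phi_s$ thus define a morphism
\[
\Phi:M\to\bigoplus_sR\otimes F[-i].
\]
Map the $s$-th summand by $a_s$ to the $q(s)$-th summand of $F^{(\N)}[d-i]$, and let $c_q:M\to F[d-i]$ be the components of the composite. Then $b_q:=\varepsilon\circ c_q$ is a null sequence.

For $u>s$ the form $\phi_u$ vanishes on $W_s$. So $\mathrm{ev}_s(c_{q(s)})$ is the vector in \eqref{choice}. By \eqref{test}, the image $b'_q$ of $b_q$ in $H^{d+e-i}(U,DB')$ is not torsion on any $V_\nu$.

Finally, $b'_q$ is pulled back from $k_0$. Indeed, $M_U(B')$ is inflated from $k_0$, and the restriction of $\Phi$ to it is determined by a map on $H^i$ with values in $\bigoplus_sR_0\otimes F$. This module is injective over $G_0$, so the restriction factors through a morphism inflated from $k_0$. The maps $a_s|_{R_0}$ are inflated by Lemma \ref{galois}(1). By Step 2, the germ of $b'_q$ is not torsion, and so neither is that of $b_q$.
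\end{proof}

\begin{cor}\label{generic}
Let $B\in\cD(X,P)$ be reflexive. If $r>0$, assume that $B/T_1$ is constructible. Then $B\otimes_PF$ is constructible.
\end{cor}

\begin{proof}
Otherwise, the hypothesis of Corollary \ref{local criterion} fails for $B\otimes_PF$ at some closed point of some affine scheme étale over $X_{\bar k}$. After a finite extension of $k$, the scheme and the point are defined over $k$. Propositions \ref{construction} and \ref{continuity} then contradict each other.
\end{proof}

\subsection{Polynomial coefficients}\label{polynomial}

For $r=0$, Corollary \ref{generic} says that reflexive complexes are constructible. For $r>0$ it remains to bound the torsion. The first half of the argument uses the classical proof that a reduced torsion cotorsion group is bounded, cf.\ \cite{Fu}.

\begin{prop}\label{induction}
Let $r>0$ and let $B\in\cD(X,P)$ be reflexive. If $B/g$ is constructible for every non-zero $g\in P$, then $B$ is constructible.
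\end{prop}

\begin{proof}
Fix $i$ and an affine $U$ étale over $X$. Every affine scheme étale over $X_{\bar k}$ is open and closed in such a $U_{\bar k}$. So by Theorem \ref{global criterion} it suffices to show that $H^i(M_U(B))$ is finitely generated.

Finite complexes are reflexive (Lemma \ref{biduality} below). We may thus replace $B$ by the cone of a map from a finite complex, without affecting the hypotheses or the conclusion. By Corollary \ref{generic}, for each $j$ there is a map from a finite complex concentrated in degree $j$ to $B$ which is surjective on $\sH^j(-)\otimes F$. Let $J$ be a large integer. Taking such cones successively for $j=J,J-1,\dots,-J$, we may assume that $\sH^j(B)$ is torsion for $|j|\le J$.

We say that a statement holds \emph{in central degrees} if it holds for $|j|\le J-\gamma$, where the constant $\gamma$ depends only on $N$, $d$ and $r$. Put $A:=DB$.

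\smallskip
\emph{Step 1. The module $H^j(U,A)$ is torsion in central degrees.}

Let $V$ be affine and étale over $X$, and let $Y$ be a free $P$-module. The complex $M_V(B)\otimes_P F$ is acyclic in central degrees, and $Y$ has injective dimension at most $d+r$ over $P[G]$. Hence
\[
R\Hom_P(F,R\Hom(M_V(B),Y))=R\Hom(M_V(B)\otimes_PF,Y)
\]
is acyclic in central degrees. By \eqref{telescope}, the module $H:=\Hom(M_V(B),Y[j])$ has the following property in central degrees.
\begin{itemize}
\item[$(*)$] For every sequence $(z_s)$ in $H$, the system $y_s=z_s+f_{s+1}y_{s+1}$ has a unique solution in $H$.
\end{itemize}

Let $b\in H^j(V,A)$. Apply $(*)$ with $Y=P^{(\N)}$, taking for $z_s$ the map $b$ followed by the inclusion of the $s$-th summand. By uniqueness for $Y=P$, the $q$-th component of $y_0$ is $\pi_qb$. So $(\pi_qb)_q$ is a null sequence, and Proposition \ref{continuity} shows that the germs of $b$ at closed points are torsion. Thus $\sH^j(A)\otimes_P F=0$ in central degrees. Since $R\Gamma(U,-)$ has finite amplitude and commutes with $-\otimes_PF$, the claim follows.

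\smallskip
\emph{Step 2. In central degrees, $H:=H^j(U,A)$ is killed by a non-zero element of $P$.}

By $(*)$, the map $H\to\overline H:=\varprojlim H/\pi_sH$ is surjective. By Step 1, the complete metrizable group $\overline H$ is the union of the closed subgroups $\ker(\pi_s)$. Baire's theorem shows that one of them is open. It then contains the image of some $\pi_uH$, so $\overline H$ is killed by some $f\ne0$. This means that $fH\subset\bigcap_s\pi_sH$. Hence $fH\subset gfH$ for all $g\ne0$, i.e.\ $fH$ is divisible. Uniqueness in $(*)$ now gives $fH=0$.

\smallskip
\emph{Step 3. Conclusion.}

Choose one $f\neq0$ which works in all central degrees. For $g\ne0$, put
\[
Q_g:=Rp_{U*}(A/g)=R\Homs(M_U(B)/g,P)[1].
\]
The complex $M_U(B)/g$ has finitely generated cohomology. By Lemma \ref{annihilator}(1) so does $Q_g$, and as complexes of $P$-modules
\[
M_U(B)/g\simeq R\Hom_P(Q_g,P)[1].
\]
In central degrees $f^2$ kills $H^j(k,Q_g)=H^j(U,A/g)$. By Lemma \ref{annihilator}(2), it also kills $H^j(Q_g)$ in central degrees. Since $P$ has global dimension $r$, the element $f':=f^{2r+2}$ kills $H^{i-1}(M_U(B)/g)$ for every $g\neq0$, provided $J$ was chosen large enough.

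The module $H^{i-1}(M_U(B)/g)$ surjects onto the $g$-torsion of $H^i(M_U(B))$, and $H^i(M_U(B))$ is a torsion module. It is therefore killed by $f'$. So it is a quotient of the finitely generated module $H^{i-1}(M_U(B)/f')$.
\end{proof}

\subsection{Reflexivity for varieties}

We first record the standard implication, for which $k$ may be finite.

\begin{lem}\label{biduality}
Every constructible object of $\cD(\A^N_k,P)$ is reflexive.
\end{lem}

\begin{proof}
As $D$ has finite amplitude, we reduce to a single constructible sheaf. Resolving it, we reduce to $j_!P=j_!\Fl\otimes P$, with $j$ étale of affine source. For a bounded constructible complex $C$ of $\Fl$-modules we have $D(C\otimes P)=D(C)\otimes P$. So the lemma follows from Deligne's biduality theorem \cite[Théorème 4.3]{De}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The failure of the converse for finite $k$ is Example \ref{finite field} below. The remaining assertions are local on $X$. Direct image along a closed immersion commutes with $D$ and detects constructibility, so we may assume that $X=\A^N_k$. Up to a shift, $\omega_X$ is then the constant complex $\Omega$.

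For a ring $Q$, write $D_Q:=R\Homs_Q(-,Q)$. Let $Q'$ be a $Q$-algebra which is perfect as a complex of $Q$-modules. For complexes $A$ over $Q$ and $A'$ over $Q'$, adjunction gives isomorphisms
\begin{align}
D_Q(A)\otimes^L_QQ'&\simeq D_{Q'}(A\otimes^L_QQ'),\label{extension}\\
D_Q(A')&\simeq R\Homs_{Q'}(A',R\Hom_Q(Q',Q)).\label{restriction}
\end{align}
Both are compatible with the evaluation pairings, and hence with the biduality maps.

Suppose first that $\Lambda=\Omega=P$. Lemma \ref{biduality} gives one implication. For infinite $k$ we prove the other by induction on $r$, the case $r=0$ being Corollary \ref{generic}. Let $B$ be reflexive and let $g\in P$ be non-constant. After a change of variables and a rescaling, $g$ is monic in $T_r$ over $P_0:=\kappa[T_1,\dots,T_{r-1}]$. Then $P/g$ is finite free over $P_0$, and $\Hom_{P_0}(P/g,P_0)\simeq P/g$. By \eqref{extension} and \eqref{restriction}, $B/g$ is reflexive over $P_0$. It is therefore constructible, and Proposition \ref{induction} shows that $B$ is constructible.

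In general, we may decompose $\Lambda$ and assume that it is finitely generated over a local Artinian ring with residue field $\kappa$. By Cohen's theorem, $\Lambda$ is finite over $Q:=\mathcal O[T_1,\dots,T_r]$. Here $\mathcal O$ is a discrete valuation ring with uniformizer $\ell$ and residue field $\kappa$, and either $r=0$ or $\kappa$ is countable. Two dualizing complexes differ by an invertible complex, which does not affect reflexivity. So we may take $\Omega=R\Hom_Q(\Lambda,Q)$.

Let $A\in\cD(X,\Lambda)$. By \eqref{restriction} and \eqref{extension}, the reduction modulo $\ell$ of its biduality map is the biduality map of $A/\ell$ over $Q/\ell=P$. Since $\ell$ is nilpotent in $\Lambda$, the complex $A$ is reflexive if and only if $A/\ell$ is. Likewise $A$ is constructible if and only if $A/\ell$ is, because $\sH^i(A)/\ell\sH^i(A)$ embeds in $\sH^i(A/\ell)$. We are thus reduced to the case already treated.
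\end{proof}

\subsection{Reflexivity for adic spaces}

\begin{proof}[Proof of Theorem \ref{main adic}]
By Corollary \ref{transfer}, $A$ is reflexive if and only if all the complexes $R\psi_\fU(A|_U)$ are reflexive. Theorem \ref{main} shows that semi-constructibility implies this condition, and is equivalent to it when $k$ is infinite. For finite $k$, see Example \ref{finite residue field}.

Let $k$ be separably closed. If $\fU$ is affine, the proof of Proposition \ref{nearby} gives
\[
H^i(K,Rp_{U!}A)=H^i_c(\fU_s,R\psi_\fU A).
\]
Every affinoid has an affine model. Every affine scheme étale over $\fU_s$ lifts to an affine formal scheme étale over $\fU$. The last assertion therefore follows from Theorem \ref{global criterion}.
\end{proof}

\subsection{Counterexamples}\label{counterexamples}

\begin{es}[\textbf{Finite ground fields}]\label{finite field}
Let $k$ have absolute Galois group $\widehat\Z$. For a prime $q\nmid n$, let $Y_q$ be the augmentation ideal of $\Lambda[\Z/q]$. It is a self-dual representation of $\widehat\Z$, free of finite rank over $\Lambda$. If $H\subset\widehat\Z$ is open of index prime to $q$, its pro-$q$ part has no invariants in $Y_q$. So $R\Gamma(H,Y_q\otimes Y)=0$ for every $Y\in\cD(\Lambda)$. For fixed $H$ this applies to almost all $q$, and hence
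\[
\bigoplus_qY_q\otimes Y\xrightarrow{\ \sim\ }\prod_qY_q\otimes Y\quad\text{in }\cD(k,\Lambda).
\]
Using this for $Y=\Omega$ and for $Y=\Lambda$, we see that $A_0:=\bigoplus_qY_q$ is reflexive. It is not constructible.

This applies to $k=\mathbb C((t))$ and to finite fields. If $X$ is a non-empty variety over a finite field, the direct image of $A_0$ from a closed point is a reflexive sheaf on $X$ which is not constructible.
\end{es}

\begin{es}[\textbf{Finite residue fields}]\label{finite residue field}
Let $K$ be discretely valued with finite residue field, and let $A$ be $A_0$ viewed as an unramified sheaf on $\Spa K$. Over any finite extension of $K$, its nearby cycles are an extension of $A_0(-1)[-1]$ by $A_0$. They are thus reflexive and not constructible. By Corollary \ref{transfer}, $A$ is reflexive and not semi-constructible. Direct image from a classical point gives an example on every non-empty fine $K$-adic space.
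\end{es}

\begin{es}[\textbf{Complete coefficient rings}]
Let $k$ be algebraically closed, let $X=\mathbb G_m$, and let $\Lambda=\Omega=\Fl[[T]]$, regarded as a discrete ring. Let $\sL_s$ be the rank one local system of $\Lambda/T^s$-modules on which a generator of the Kummer quotient $\Z_\ell$ of $\pi_1(X)$ acts by $1+T$. Put $A:=R\varprojlim_s\sL_s$. Then $A$ is derived $T$-complete and $A/T\simeq\Fl$.

The constant sheaf $\Lambda$ is derived $T$-complete, since $H^i(U,\Lambda)=H^i(U,\Fl)\otimes\Lambda$ is finitely generated for affine $U$ étale over $X$. Hence so is $DDA$. The cone of $A\to DDA$ is therefore complete, and it vanishes modulo $T$ by \eqref{extension}. So $A$ is reflexive.

On the other hand, $1+T$ has infinite order, so $H^0(U,A)=0$ for all such $U$ and $A$ is concentrated in positive degrees. If $A$ were constructible, Nakayama's lemma and the vanishing of $\sH^j(A/T)$ for $j>0$ would force $A=0$. This contradicts $A/T\simeq\Fl$.
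\end{es}

\begin{thebibliography}{HKW}

\bibitem[AS]{AS} A. Abbes and T. Saito, \emph{Holonomic étale sheaves are constructible}, arXiv:2410.04677.

\bibitem[BH]{BH} B. Bhatt and D. Hansen, \emph{The six functors for Zariski-constructible sheaves in rigid geometry}, Compos. Math. 158 (2022).

\bibitem[De]{De} P. Deligne, \emph{Théorèmes de finitude en cohomologie $\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Fu]{Fu} L. Fuchs, \emph{Abelian groups}, Springer, 2015.

\bibitem[GW]{GW} I. Gaisin and J. Welliaveetil, \emph{Constructibility and reflexivity in non-Archimedean geometry}, arXiv:1707.03768.

\bibitem[HKW]{HKW} D. Hansen, T. Kaletha and J. Weinstein, \emph{On the Kottwitz conjecture for local shtuka spaces}, preprint version, arXiv:1709.06651.

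\bibitem[Hu]{Hu} R. Huber, \emph{Étale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem[SS]{SS} P. Schneider and C. Sorensen, \emph{Duals in natural characteristic}, arXiv:2202.01800.

\bibitem[Se]{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Théorie des topos et cohomologie étale des schémas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[SGA5]{SGA5} A. Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$}, Lecture Notes in Math. 589, Springer, 1977.

\bibitem[Sp]{Sp} E. Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugaliae Math. 9 (1950), 131--140.

\bibitem[Wa]{Wa} A. Wadsworth, \emph{$p$-Henselian fields: $K$-theory, Galois cohomology, and graded Witt rings}, Pacific J. Math. 105 (1983), 473--496.

\bibitem[Za]{Za} B. Zavyalov, \emph{Some foundational results in adic geometry}, arXiv:2409.15516.

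\end{thebibliography}

\end{document}
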